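\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Pro}{\mathbb P}
\newcommand{\cb}{\mathcal B}
\newcommand{\cf}{\mathcal F}
\newcommand{\ci}{\mathcal I}
\newcommand{\cj}{\mathcal J}
\newcommand{\QL}{Q_\Lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Density for the stochastic heat equation: a short proof]
{A short proof of absolute continuity for the stochastic heat equation
with half-Lipschitz reaction term}
\author{Claude}
\date{Autonomous unpublished manuscript}

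\begin{abstract}
We give a short proof of a theorem of Salins and Tindel: the solution to the
multiplicative stochastic heat equation on $\R^d$ with a half-Lipschitz drift has
a density at every point and every positive time. The argument combines a
truncation of the integrands with the Fourier method of Fournier and Printems.
It uses no Malliavin calculus.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note is concerned with the law of the solution to
\begin{equation}\label{eq:spde}
\partial_t u(t,x)=\tfrac12\Delta u(t,x)+f(u(t,x))+\sigma(u(t,x))\,\dot W(t,x),
\qquad (t,x)\in[0,T]\times\R^d .
\end{equation}
The Gaussian noise $\dot W$ is white in time and homogeneous in space, and
$\sigma$ is Lipschitz and bounded below by a positive constant. The reaction term
is half-Lipschitz, which means that $f'$ is bounded from above, and it may grow
like $\exp(K|u|^\nu)$ with $K$ and $\nu$ arbitrary. For drifts of polynomial
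growth, equations of this type on an unbounded domain were solved by
Iwata~\cite{Iw} and by Brze\'zniak and Peszat~\cite{BP}. Existence and uniqueness
in the present generality are due to Salins~\cite{Sa}. Salins and
Tindel~\cite{ST} then proved that $u(t,x)$ has a density for all $t>0$ and
$x\in\R^d$. Our purpose is to prove their theorem, under the same hypotheses, by
an elementary second moment computation.

The earlier work on densities that is closest to ours falls into three groups.

\begin{enumerate}[wide,labelindent=0pt,label=(\alph*),itemsep=.05in]
\item
On bounded domains, dissipative drifts of polynomial growth are treated by
Malliavin calculus in~\cite{MNQ,MQ}. In~\cite{MQ}, stopping times reduce the
problem to a Lipschitz drift. This reduction needs $u(t,\cdot)$ to be bounded,
which in general fails on $\R^d$.

\item
The proof in~\cite{ST} also rests on Malliavin calculus. Differentiability of
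$u(t,x)$ is obtained from Yosida approximations of $f$, a weighted maximum
principle, supremum estimates for Hilbert space valued stochastic convolutions,
and a Picard scheme. A separate small time analysis shows that the derivative does
not vanish.

\item
Fournier and Printems~\cite{FP} introduced a method without derivatives. One
freezes the noise coefficient during a short interval $[t-\delta,t]$, which gives
a conditionally Gaussian variable, and deduces that the characteristic function of
the solution is square integrable. They cover the heat equation on $[0,1]$ with
space-time white noise and a measurable drift of linear growth. A Besov space
variant was developed in~\cite{DR}, with local versions in~\cite{Ro}.
Sanz-Sol\'e and S\"u\ss~\cite{SS1,SS2} applied that variant to equations on $\R^d$
with Lipschitz coefficients.
\end{enumerate}

We follow the Fourier argument of~\cite{FP}. Two obstacles keep the results in (c)
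from applying to~\eqref{eq:spde}. First, the moment bounds on $u$ in~\cite{Sa}
give no moment of $f(u)$. We therefore truncate the \emph{random fields} $f(u)$
and $\sigma(u)$ at a height which grows with the space variable. No truncated
equation has to be solved: two substitutions in the mild formula produce a
variable that equals $u(t,x)$ with high probability. Second,
\cite{FP,SS1,SS2} freeze $\sigma$ at the value of $u$ at time $t-\delta$. This
calls for a modulus of continuity of $u$, which must then be matched with power
bounds on the variance of the Gaussian term. We freeze $\sigma$ along the heat
flow issued from time $t-\delta$ instead. The error is then at most a constant
times that variance, whatever the covariance of the noise. Splitting a solution
into the heat flow of its past and a remainder is a familiar device in other
problems; see for instance Mytnik and Perkins~\cite{MP}.

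The only result about~\eqref{eq:spde} that we use is the existence theorem
of~\cite{Sa}, which defines $u$ and is also the starting point of~\cite{ST}.
Section~\ref{sec:setting} recalls it and proves the one estimate that we need.
The density is obtained in Section~\ref{sec:density}.

\section{Setting and preliminary bounds}\label{sec:setting}

This section lists the hypotheses, records two standard properties of It\^o
integrals, and bounds convolutions with the heat kernel. We work on a complete
probability space $(\Omega,\cf,\Pro)$ with a filtration $(\cf_t)$. We write
$\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\cb$ for the Borel sets of
$[0,T]\times\R^d$.

\subsection{Assumptions and existence result}

The following hypotheses are those of~\cite{ST}.

\begin{assumption}\label{as:noise}
$\dot W$ is a centered Gaussian $(\cf_t)$-noise with covariance
$\delta_0(t-s)\Lambda(x-y)$, where $\Lambda$ is positive and positive definite.
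The Fourier transform $\mu$ of $\Lambda$ satisfies
$\int_{\R^d}(1+|\xi|^{2(1-\eta)})^{-1}\mu(d\xi)<\infty$ for some $\eta\in(0,1)$.
\end{assumption}

\begin{assumption}\label{as:sigma}
The function $\sigma$ has a bounded derivative, and $\sigma\ge\alpha$ for a
constant $\alpha>0$.
\end{assumption}

\begin{assumption}\label{as:f}
The function $f$ is of class $C^1$. There are $\kappa\in\R$ and $K,\nu>0$ such
that $f'(u)\le\kappa$ and $|f'(u)|\le K\exp(K|u|^\nu)$ for all $u\in\R$.
\end{assumption}

\begin{assumption}\label{as:init}
The initial condition $u_0$ is a bounded continuous function.
\end{assumption}

Let $G(h,y)=(2\pi h)^{-d/2}e^{-|y|^2/(2h)}$, and let $U_0(s,\cdot)=G(s,\cdot)*u_0$,
a bounded function. For a predictable field $\varphi$ and $0\le\tau\le s\le T$ we
set
\begin{align*}
\cj_\tau^\varphi(s,y)&=\int_\tau^s\!\int_{\R^d}G(s-r,y-z)\,\varphi(r,z)\,dz\,dr,\\
\ci_\tau^\varphi(s,y)&=\int_\tau^s\!\int_{\R^d}G(s-r,y-z)\,\varphi(r,z)\,W(dr\,dz).
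\end{align*}
A mild solution to~\eqref{eq:spde} is a predictable field $u$ such that, for each
$(s,y)$, almost surely
\begin{equation}\label{eq:mild}
u(s,y)=U_0(s,y)+\cj_0^{f(u)}(s,y)+\ci_0^{\sigma(u)}(s,y).
\end{equation}
Integrating the bound on $|f'|$ and enlarging $K$, we may assume that
$|f(u)|\le K\exp(K|u|^\nu)$ as well. This is the growth condition used
in~\cite{Sa}.

\begin{theorem}[{\cite[Theorem 2.6]{Sa}}]\label{thm:exist}
Under Assumptions~\ref{as:noise}--\ref{as:init}, equation~\eqref{eq:spde} has a
continuous mild solution $u$. It is unique among the solutions such that
$\sup_{s,y}\E|\sigma(u(s,y))|^p<\infty$ for all $p\ge1$. For $\theta\in(0,2/\nu)$,
\begin{equation}\label{eq:growth}
\sup_{s\in[0,T]}\,\sup_{y\in\R^d}\frac{|u(s,y)|}{1+|y|^\theta}<\infty
\quad\text{almost surely.}
\end{equation}
\end{theorem}

\subsection{Stochastic calculus}

Let $g$ be a predictable field on $[0,t]\times\R^d$. Recall from~\cite{Da,Wa} that
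$M_s=\int_0^s\int_{\R^d}g(r,z)\,W(dr\,dz)$, $s\le t$, is a continuous local
martingale with bracket
\begin{equation}\label{eq:bracket}
\langle M\rangle_s=\int_0^s\!\int_{\R^d}\!\int_{\R^d}
g(r,z)\,g(r,z')\,\Lambda(z-z')\,dz\,dz'\,dr,
\end{equation}
provided that this integral almost surely converges absolutely. Moreover
$\E M_s^2\le\E\langle M\rangle_s$.

\begin{lemma}\label{lem:ito}
Let $g$ and $M$ be as above.
\begin{enumerate}[wide,labelindent=0pt,label=\textup{(\roman*)},itemsep=.02in]
\item
Let $E\in\cf$ be any event. If for each $(r,z)$ we have $g(r,z)=0$ a.s.\ on $E$,
then $M_t=0$ a.s.\ on $E$.
\item
Let $\tau<t$. If $g$ vanishes for $r\le\tau$ and is
$\cb\otimes\cf_\tau$-measurable, then
$\E[e^{i\lambda M_t}\mid\cf_\tau]=e^{-\lambda^2\langle M\rangle_t/2}$ for all
$\lambda\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), Fubini's theorem gives $\langle M\rangle_t=0$ a.s.\ on $E$, and a
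continuous local martingale is constant on the intervals where its bracket is
constant \cite[Proposition IV.1.13]{RY}. In case (ii), $\langle M\rangle_t$ is
$\cf_\tau$-measurable. Hence
$\exp\big(i\lambda M_s-\frac{\lambda^2}{2}(\langle M\rangle_t-\langle M\rangle_s)\big)$,
$s\in[\tau,t]$, is a local martingale. It is bounded by $1$, so it is a
martingale, and we compare its values at $\tau$ and $t$.
\end{proof}

\subsection{A weighted moment bound}

With a suitable normalization of $\mu$, set
\[
q(h)=\int_{\R^d}\!\int_{\R^d}G(h,z)G(h,z')\Lambda(z-z')\,dz\,dz'
=\int_{\R^d}e^{-h|\xi|^2}\mu(d\xi),
\qquad
\QL(\delta)=\int_0^\delta q(h)\,dh .
\]
The function $q$ is positive and nonincreasing. It is integrable on $(0,T]$ by
Assumption~\ref{as:noise}, since $\int_0^Te^{-h|\xi|^2}dh\le(1+T)/(1+|\xi|^2)$.
Thus $\QL$ is continuous and increasing, $\QL(0)=0$, and
\begin{equation}\label{eq:Q}
q(T)\,\delta\le\QL(\delta)\le\QL(T)^{1/2}\,\QL(\delta)^{1/2},
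\qquad 0\le\delta\le T.
\end{equation}
Spatial growth will be measured against the weight
\[
w(y)=\exp\Big(\frac{|y|^2}{16T}\Big).
\]

\begin{lemma}\label{lem:moment}
Let $k\in\{1,2\}$ and $0\le\tau\le s\le T$. Let $\varphi$ be predictable, with
$\|\varphi(r,z)\|\le L\,w(z)^k$ on $(\tau,s]\times\R^d$. Then for all $y\in\R^d$,
\[
\|\cj_\tau^\varphi(s,y)\|\le2^{d/2}L\,w(y)^{2k}\,(s-\tau),
\qquad
\|\ci_\tau^\varphi(s,y)\|\le2^{d/2}L\,w(y)^{2k}\,\QL(s-\tau)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $0<h\le T$. From $|z|^2\le2|y|^2+2|y-z|^2$ we get
$w(z)^k\le w(y)^{2k}e^{|y-z|^2/(4h)}$, that is,
\begin{equation}\label{eq:kernel}
G(h,y-z)\,w(z)^k\le2^{d/2}\,w(y)^{2k}\,G(2h,y-z).
\end{equation}
The first bound follows by Minkowski's inequality. For the second, take
expectations in~\eqref{eq:bracket}. Since $\Lambda\ge0$ and
$\E|\varphi(r,z)\varphi(r,z')|\le L^2w(z)^kw(z')^k$, inequality~\eqref{eq:kernel}
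gives
\[
\|\ci_\tau^\varphi(s,y)\|^2\le2^dL^2w(y)^{4k}\int_0^{s-\tau}q(2h)\,dh
\le2^dL^2w(y)^{4k}\,\QL(s-\tau).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:versions}
Such convolutions are $L^2$-continuous in $(s,y)$. Indeed, the times
$r>s-\varepsilon$ contribute little by the lemma, locally uniformly, and the rest
is continuous by~\eqref{eq:kernel} and dominated convergence. As usual, we take a
predictable version of any adapted $L^2$-continuous field, and a
$\cb\otimes\cf_\tau$-measurable version if all its values are
$\cf_\tau$-measurable.
\end{remark}

\section{Absolute continuity of the mild solution}\label{sec:density}

We can now state the result to be proved, which is Theorem~5.1 in the arXiv
version of~\cite{ST}.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:noise}--\ref{as:init} hold, and let $u$ be the mild
solution to~\eqref{eq:spde}. For every $(t,x)\in(0,T]\times\R^d$, the law of
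$u(t,x)$ is absolutely continuous with respect to Lebesgue measure.
\end{theorem}

Subsection~\ref{ss:strategy} introduces an auxiliary variable $X$. We show in
Subsection~\ref{ss:fourier} that it has a density, and return to $u$ in
Subsection~\ref{ss:end}.

\subsection{Strategy}\label{ss:strategy}

Fix $(t,x)\in(0,T]\times\R^d$. Let $a$ and $b$ be any predictable fields such
that, for some constant $N$,
\begin{equation}\label{eq:ab}
|a(s,y)|+|b(s,y)|\le N\,w(y),\qquad(s,y)\in[0,T]\times\R^d.
\end{equation}
Eventually they will be truncations of $\sigma(u)$ and $f(u)$. We define a field
$v$ and a random variable $X$ by the explicit formulas
\begin{equation}\label{eq:vX}
v=U_0+\cj_0^{b}+\ci_0^{a},
\qquad
X=\big(U_0+\cj_0^{b}+\ci_0^{\sigma(v)}\big)(t,x).
\end{equation}
Lemma~\ref{lem:moment} with $k=1$ bounds $\|v\|$, and hence $\|\sigma(v)\|$, by a
multiple of $w^2$. So $X$ is well defined, by the same lemma with $k=2$. The
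reason for the second substitution is that $\sigma(v)$, unlike $a$, is always well
predicted by the recent past. There are two things to prove:
\begin{enumerate}[wide,labelindent=0pt,label=(\roman*),itemsep=.02in]
\item
$X$ has a density, for every choice of $a$ and $b$ satisfying~\eqref{eq:ab};
\item
$a$ and $b$ can be chosen so that $X=u(t,x)$ with probability arbitrarily close
to one.
\end{enumerate}

\subsection{Upper bound on the characteristic function}\label{ss:fourier}

The next proposition settles item~(i).

\begin{proposition}\label{prop:X}
Under~\eqref{eq:ab}, the variable $X$ in~\eqref{eq:vX} has a density in $L^2(\R)$.
\end{proposition}

\begin{proof}
Let $\delta\in(0,t)$ and $\tau=t-\delta$. The constants $C$ below do not depend on
$\delta$, $s$, $y$ or $\lambda$. On $[\tau,t]\times\R^d$ define
\[
\bar v=v-\cj_\tau^{b}-\ci_\tau^{a}.
\]
Only integrals over $[0,\tau]$ remain in $\bar v$, so this field is
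$\cb\otimes\cf_\tau$-measurable (see Remark~\ref{rem:versions}). Since $\sigma$ is
Lipschitz, Lemma~\ref{lem:moment} with $k=1$ and~\eqref{eq:Q} give
\begin{equation}\label{eq:freeze}
\|\sigma(v(s,y))-\sigma(\bar v(s,y))\|\le C\,\QL(\delta)^{1/2}\,w(y)^2,
\qquad(s,y)\in[\tau,t]\times\R^d.
\end{equation}
Now write $X=Y+Z+R$, where
\[
Z=\ci_\tau^{\sigma(\bar v)}(t,x),
\qquad
R=\cj_\tau^{b}(t,x)+\ci_\tau^{\sigma(v)-\sigma(\bar v)}(t,x).
\]
The term $Y$ collects $U_0(t,x)$ and the integrals over $[0,\tau]$, so it is
$\cf_\tau$-measurable. By~\eqref{eq:ab}, \eqref{eq:freeze}, Lemma~\ref{lem:moment}
with $k=2$, and~\eqref{eq:Q},
\begin{equation}\label{eq:R}
\|R\|\le C\delta+C\,\QL(\delta)^{1/2}\,\QL(\delta)^{1/2}\le C\,\QL(\delta).
\end{equation}
Lemma~\ref{lem:ito}(ii) applies to $Z$. Its bracket~\eqref{eq:bracket} is at least
$\alpha^2\QL(\delta)$, because $\sigma\ge\alpha$ and $G,\Lambda\ge0$. Together
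with~\eqref{eq:R}, this yields for every $\lambda\in\R$
\[
\big|\E e^{i\lambda X}\big|
\le\big|\E\big[e^{i\lambda Y}\,\E[e^{i\lambda Z}\mid\cf_\tau]\big]\big|
+|\lambda|\,\E|R|
\le e^{-\alpha^2\lambda^2\QL(\delta)/2}+C\,|\lambda|\,\QL(\delta).
\]
As $\delta$ runs through $(0,t)$, the quantity $\QL(\delta)$ takes every value in
$(0,\QL(t))$. For large $|\lambda|$ we may thus choose $\delta$ with
$\QL(\delta)=|\lambda|^{-7/4}$, and we obtain
\[
\big|\E e^{i\lambda X}\big|\le e^{-\alpha^2|\lambda|^{1/4}/2}+C\,|\lambda|^{-3/4}.
\]
The characteristic function of $X$ is therefore square integrable. By
Plancherel's theorem, $X$ has a density in $L^2(\R)$.
\end{proof}

\subsection{Existence of the density}\label{ss:end}

It remains to carry out item~(ii).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $F=|f(u)|+|\sigma(u)|$, a continuous adapted field. For $N\ge1$ let
\[
a=\sigma(u)\,\mathbf 1_{\{F\le Nw\}},\qquad
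b=f(u)\,\mathbf 1_{\{F\le Nw\}},\qquad
\Omega_N=\big\{F\le Nw\text{ on }[0,T]\times\R^d\big\}.
\]
Fix $\theta\in(0,2/\nu)$. By~\eqref{eq:growth} and the growth of $f$ and $\sigma$,
there is an almost surely finite random variable $H$ such that
$F(s,y)\le H\exp(H|y|^{\theta\nu})$ for all $(s,y)$. Since $\theta\nu<2$, the
ratio $F/w$ is almost surely bounded. Hence $\Pro(\Omega_N)\to1$.

The fields $a$ and $b$ are predictable and satisfy~\eqref{eq:ab}. Let $v$ and $X$
be given by~\eqref{eq:vX}. On $\Omega_N$ we have $a=\sigma(u)$ and $b=f(u)$
everywhere. Comparing~\eqref{eq:vX} with~\eqref{eq:mild} and using
Lemma~\ref{lem:ito}(i), we find that $v(s,y)=u(s,y)$ a.s.\ on $\Omega_N$, for each
$(s,y)$. The same lemma, now applied to the integrand
$G(t-\cdot,x-\cdot)(\sigma(v)-\sigma(u))$, shows that $X=u(t,x)$ a.s.\ on
$\Omega_N$. If $B\subset\R$ is a Borel set of Lebesgue measure zero,
Proposition~\ref{prop:X} then gives
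\[
\Pro\big(u(t,x)\in B\big)\le\Pro(X\in B)+\Pro(\Omega_N^c)=\Pro(\Omega_N^c).
\]
Letting $N\to\infty$ completes the proof.
\end{proof}

\begin{remark}
The bound $f'\le\kappa$ and the exponent $\eta>0$ were used only through
Theorem~\ref{thm:exist}, and neither $f$ nor $\sigma$ was differentiated. The same
proof thus applies when $f$ is merely continuous, $\sigma\ge\alpha$ is Lipschitz
and $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$, to any continuous mild solution for
which $F/w$ is almost surely bounded. It also allows $\Lambda$ to be a nonzero
nonnegative measure, as for space-time white noise in dimension one. The spatial
integral in~\eqref{eq:bracket} is then read as
$\iint g(r,z)\,g(r,z-z')\,dz\,\Lambda(dz')$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BP}
Z.~Brze\'zniak and S.~Peszat,
\emph{Space-time continuous solutions to SPDE's driven by a homogeneous Wiener
process}, Studia Math. \textbf{137} (1999), 261--299.

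\bibitem{Da}
R.~C. Dalang,
\emph{Extending martingale measure stochastic integral with applications to
spatially homogeneous S.P.D.E.'s}, Electron. J. Probab. \textbf{4} (1999), no.~6.

\bibitem{DR}
A.~Debussche and M.~Romito,
\emph{Existence of densities for the 3D Navier--Stokes equations driven by
Gaussian noise}, Probab. Theory Related Fields \textbf{158} (2014), 575--596.

\bibitem{FP}
N.~Fournier and J.~Printems,
\emph{Absolute continuity for some one-dimensional processes},
Bernoulli \textbf{16} (2010), 343--360.

\bibitem{Iw}
K.~Iwata,
\emph{An infinite dimensional stochastic differential equation with state space
$C(\R)$}, Probab. Theory Related Fields \textbf{74} (1987), 141--159.

\bibitem{MNQ}
C.~Marinelli, E.~Nualart and L.~Quer-Sardanyons,
\emph{Existence and regularity of the density for solutions to semilinear
dissipative parabolic SPDEs}, Potential Anal. \textbf{39} (2013), 287--311.

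\bibitem{MQ}
C.~Marinelli and L.~Quer-Sardanyons,
\emph{Absolute continuity of solutions to reaction-diffusion equations with
multiplicative noise}, arXiv:1905.08739.

\bibitem{MP}
L.~Mytnik and E.~Perkins,
\emph{Pathwise uniqueness for stochastic heat equations with H\"older continuous
coefficients: the white noise case}, Probab. Theory Related Fields \textbf{149}
(2011), 1--96.

\bibitem{RY}
D.~Revuz and M.~Yor,
\emph{Continuous martingales and Brownian motion}, 3rd ed., Springer, 1999.

\bibitem{Ro}
M.~Romito,
\emph{A simple method for the existence of a density for stochastic evolutions
with rough coefficients}, Electron. J. Probab. \textbf{23} (2018);
arXiv:1707.05042.

\bibitem{Sa}
M.~Salins,
\emph{Existence and uniqueness for the mild solution of the stochastic heat
equation with non-Lipschitz drift on an unbounded spatial domain},
Stoch. Partial Differ. Equ. Anal. Comput. \textbf{9} (2021); arXiv:2002.02016.

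\bibitem{ST}
M.~Salins and S.~Tindel,
\emph{Regularity of the law of solutions to the stochastic heat equation with
non-Lipschitz reaction term}, Stochastic Process. Appl. \textbf{168} (2024),
104263; arXiv:2302.10678.

\bibitem{SS1}
M.~Sanz-Sol\'e and A.~S\"u\ss,
\emph{Absolute continuity for SPDEs with irregular fundamental solution},
Electron. Commun. Probab. \textbf{20} (2015); arXiv:1409.8031.

\bibitem{SS2}
M.~Sanz-Sol\'e and A.~S\"u\ss,
\emph{Non elliptic SPDEs and ambit fields: existence of densities},
arXiv:1502.02386.

\bibitem{Wa}
J.~B. Walsh,
\emph{An introduction to stochastic partial differential equations},
\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV, Lecture Notes in Math.
\textbf{1180}, Springer, 1986, 265--439.

\end{thebibliography}

\end{document}
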